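\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rmu}{\mathrm{U}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
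\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bn}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\numberwithin{equation}{section}

\begin{document}
\title[Theta series of logarithmic rank]{Theta series of logarithmic rank and Klingen--Eisenstein congruences on $\rmu_{n,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/F$ be a CM extension. We solve the basis problem integrally for Hermitian cusp forms on $\rmu_{r,r}$ of arbitrary weight. If the weight has size $w$ and $p\gg w$, then theta series of even unimodular lattices of rank $\mu\gg\log w$ span all $p$-integral cusp forms. We deduce that, at the corresponding critical points, every large prime dividing the standard $L$-value of an eigenform $f$ is a prime of congruence between a Klingen--Eisenstein lift of $f$ and a cusp form of some higher degree. No hypothesis on Fourier coefficients, ordinarity or the residual representation is needed. For regular primes we obtain a non-zero Selmer class.
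\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a prime divides the $L$-value in the constant term of an Eisenstein series, one expects the series to be congruent to a cusp form. Ribet \cite{Ri} and Skinner--Urban \cite{SU} used such congruences to construct Selmer classes. The main obstacle in higher rank is that the whole Eisenstein series might vanish modulo the prime along with its constant term.

For Hermitian forms, Takeda \cite[Theorem 6.2]{T1} obtained congruences by the method of Katsurada--Mizumoto \cite{KM}. He assumes a condition on the valuation of a Fourier coefficient of the Klingen--Eisenstein series, and conditions on the other eigenforms of lower degree. In \cite{T2} he gives a formula for these coefficients and a finite test in degree two. A Fourier coefficient condition also remains in the work of Katsurada--Takeda \cite{KT} on Harder's conjecture.

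In this paper we prove a congruence theorem without such conditions, for forms of every degree over every CM extension. It rests on an integral solution of the basis problem. Over $\CC$, the basis problem for Siegel forms was solved by B\"ocherer \cite{Bo}, whose argument divides by the very $L$-values that we wish to study. Integral versions for elliptic modular forms and quaternary lattices are due to Emerton \cite{Em} and Hida \cite{Hi}.

\medskip
We describe the results more precisely. Let $K/F$ be a CM extension with quadratic character $\eta$, and put $d=[F:\Q]$. Let $f$ be a cuspidal Hecke eigenform of level one on $\rmu_{r,r}$. Write its weight as ${\det}^{\mu/2}\otimes\rho$, where $\rho$ is polynomial, $\mu$ is even and $4\mid d\mu$. The total degree $w=|\rho|+dr\mu$ depends only on $f$. Each choice of $\mu$ gives a critical point $s_0=(\mu+1)/2-r$ of the standard $L$-function. There is a constant $C$, depending only on $K$ and $r$, such that the following hold whenever
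\begin{equation}\label{eq:range}
\mu\ge C\log w,\qquad p\ge Cw .
\end{equation}
\begin{enumerate}
\item Every $p$-integral cusp form of this weight is a $p$-integral combination of theta series with pluriharmonic coefficients attached to even unimodular Hermitian lattices of rank $\mu$ (Theorem~\ref{thm:basis}).
\item If a prime above $p$ divides the algebraic part of $L(s_0,f)$, then modulo that prime the Klingen--Eisenstein lift $[f]^n_\mu$ is congruent to a cuspidal eigenform of level one, for some $n$ with $r<n\le\mu$ (Theorem~\ref{thm:main}).
\item If in addition $p$ satisfies a regularity condition independent of $f$, then a residual Selmer group of $f$, at the twist predicted by Bloch and Kato, is non-zero (Theorem~\ref{thm:selmer}).
\end{enumerate}
Among the critical points $s_0$ above, only the $O(\log w)$ nearest to the centre are excluded. The form $f$ may be non-ordinary, non-tempered, or congruent to other forms.

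These results fall short of the full expectation in three respects. We do not determine the degree $n$ in (2). We do not compute $C$, so the numerical examples of \cite{T1} are not recovered. When $d$ is odd, we do not treat $\mu\equiv2\pmod 4$.

The proof of (1) is an induction on the degree of the pluriharmonic polynomial. Its key point is that the Taylor series of theta functions along a line cannot all have a long gap modulo $p$ (Proposition~\ref{prop:gap}). Such a gap would make a one-parameter subgroup of a semi-abelian variety into a rational curve. A Koszul complex then multiplies the degree by a fixed factor at a bounded cost in rank. This step forces extra vanishing along the boundary, which we remove with a Hecke correspondence. The use of unimodular lattices to produce congruences, as in (2), goes back to work such as that of Chenevier--Lannes \cite{CL}.

Section 2 recalls theta series and the pullback formula. Section 3 contains the geometry that we need in characteristic $p$, and Section 4 studies Taylor coefficients of theta functions. Sections 5, 6 and 7 prove (1), (2) and (3). Section 8 writes out two cases.

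\subsection*{Notation}
The letter $\sigma$ runs over the $2d$ embeddings $K\to\CC$. For a prime $p$ we fix an isomorphism $\CC\simeq\overline{\Q}_p$. We write $\cO\subset\CC$ for the resulting valuation ring, $\fm$ for its maximal ideal, and $\F=\cO/\fm$. The complex conjugate ring $\overline\cO$ is of the same kind.

We fix an odd prime $\ell$ that splits completely in $K$, and put $F_\ell=F\otimes\Q_\ell$. We put $e=2$ if $d$ is even and $e=4$ if $d$ is odd. A \emph{constant} depends only on $K$, $r$ and finitely many auxiliary choices. We say that $p$ is \emph{large} if it exceeds a constant.

\section{Hermitian automorphic forms and theta series}

\subsection{Hermitian automorphic forms}
We follow \cite[\S2]{T1}. Let $G_r=\rmu_{r,r}$ and $\fK=G_r(\widehat{\cO}_F)$. Let $\rho=\boxtimes_\sigma\rho_{k_\sigma}$ be the polynomial representation of $\prod_\sigma\GL_r$ given by partitions $k_\sigma$ with at most $r$ parts, and let $|\rho|$ be its degree. Its space $V_\rho$ carries the bideterminant lattice and the inner product of \cite[\S2.1]{T1}, which is integral on that lattice.

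Let $M_r(\rho,\mu)\supset S_r(\rho,\mu)$ be the spaces of holomorphic forms and cusp forms of level $\fK$ and weight ${\det}^{\mu/2}\otimes\rho$. The submodule $S_r(\rho,\mu)(\cO)$ consists of the forms whose Fourier coefficients lie in $V_\rho(\cO)$, at representatives of the components that are trivial at $p$. The Petersson product $(\ ,\ )$ is normalized as in \cite[\S2.2]{T1} and is linear in the first variable. The standard $L$-function $L(s,f)$ includes all finite places and has centre $1/2$.

\subsection{Theta series}
There is a totally positive Hermitian space $V_0$ of dimension $e$ that is split at every finite place. Choose a lattice $L_0\subset V_0$ that is locally a sum of hyperbolic planes and on which $\Tr_{K/\Q}(x,y)$ is even and unimodular. For $\mu=em$ put $V=V_0^m$ and $H=\rmu(V)$. By a \emph{lattice of rank $\mu$} we mean a member $L$ of the genus of $L_0^m$. Its automorphism group is denoted by $\Gamma_L$. We use the Weil representation of $G_r\times H$ with trivial splitting characters.

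Let $\phi$ be a Schwartz function on $V(F_\ell)^r$. Let $P$ be an equivariant pluriharmonic polynomial map from $(V\otimes\mathbb R)^r$ to a polynomial representation $\tau$ of $\prod_\sigma\GL_r$. These data define a holomorphic form $\theta(L,\phi,P)$ of weight ${\det}^{\mu/2}\otimes\tau$ and of level one away from $\ell$. On the identity component it is
\[
\sum_{x\in L[1/\ell]^r}\phi(x)P(x)\exp\Bigl(2\pi\sqrt{-1}\sum_{v\mid\infty}\Tr\bigl((x,x)_vZ_v\bigr)\Bigr).
\]
We omit $\phi$ when it is the characteristic function of $L_\ell^r$. We call the series \emph{integral} if $\phi$ is $\cO$-valued and $P$ has coefficients in $\cO$ with respect to a $\Z$-basis of $L$. For $p\ne\ell$, integral theta series are stable under translation by $G_r(F_\ell)$. They are also stable under products, with the ranks adding.

\begin{lemma}\label{lem:howe}
If $\phi$ is $\cO$-valued and $\fK_\ell$-invariant, then it is an $\cO$-linear combination of $H(F_\ell)$-translates of the characteristic function of $L_\ell^r$.
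\end{lemma}

\begin{proof}
This is an integral form of a lemma of Howe. At a place above $\ell$, a partial Fourier transform identifies the Weil representation with $\mathcal S(\mathrm M_{2r,\mu}(\Q_\ell))$. The two groups act by matrix multiplication, up to powers of $\ell$.

A $\GL_{2r}(\Z_\ell)$-invariant function of $x$ depends only on the lattice $\Lambda(x)$ spanned by the rows of $x$ and $\ell^t\Z_\ell^\mu$, for some $t$. It vanishes unless $\Lambda(x)\subset\ell^{-t}\Z_\ell^\mu$. By M\"obius inversion on this finite set of lattices, it is an $\cO$-linear combination of the characteristic functions of the sets $\{x:\Lambda(x)\subset\Lambda\}$.
\end{proof}

Let $\mu>4r$, and let $\cP$ be the space of all $P$ for $\tau=\rho$. By Kashiwara--Vergne \cite{KV}, it is an irreducible representation of $H(F\otimes\mathbb R)$. We give it the Fischer inner product $\langle P,P'\rangle=P(\partial)\overline{P'}(0)$, formed with $\Tr_{K/\Q}(x,y)$.

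Let $\cA$ be the space of families $\ba=(P_L)_L$ in $\cP$ with $P_{\gamma L}=\gamma P_L$ for $\gamma\in H(F)$. This is a space of automorphic forms on $H$. Summing over isometry classes, put
\[
\theta(\ba)=\sum_L\frac{\theta(L,P_L)}{\#\Gamma_L},\qquad
\langle\ba,\ba'\rangle=\sum_L\frac{\langle P_L,P'_L\rangle}{\#\Gamma_L}.
\]
Let $\theta^*:S_r(\rho,\mu)\to\cA$ be the adjoint of $\theta$. Let $\cA(\cO)$ consist of the families with every $P_L$ integral. If $p>\mu+1$ is unramified in $K$, then $p\nmid\#\Gamma_L$. Since each $L$ is unimodular, we then have
\begin{equation}\label{eq:pairing}
\langle\cA(\cO),\cA(\overline\cO)\rangle\subset\cO .
\end{equation}

\subsection{The pullback formula}
Put
\[
A=|\rho|+dr(2\mu-3r+1),\qquad Z_\mu=\prod_{i=1}^{\mu-2r}L_F(1-i,\eta^i).
\]
Then $\pi^{-A}$ is the power of $\pi$ in the archimedean factor of $L(s,f)$ at $s_0$. By \cite{DR}, $Z_\mu$ is $p$-integral if $p>\mu+1$ is unramified in $K$.

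\begin{proposition}\label{prop:rallis}
Let $\mu>4r$.
\begin{enumerate}
\item Every cusp form of weight ${\det}^{\mu/2}\otimes\rho$ and of level one away from $\ell$ is a $\CC$-linear combination of series $\theta(L,\phi,P)$ of rank $\mu$.
\item If $f\in S_r(\rho,\mu)$ is a Hecke eigenform, then $\theta\theta^*f=c_ff$, where
\[
c_f=u\,\pi^{-A}L(s_0,f)\,Z_\mu\ne0 .
\]
The algebraic number $u$ is a unit at all primes $p\ge Cw$, for a constant $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varphi$ be the adelic Schwartz function attached to $(L,\phi,P)$. Denote components in an orthonormal basis of $V_\rho$ by subscripts. The Siegel--Weil formula and the doubling identity converge absolutely for $\mu>4r$ (see \cite{Li}). For a cusp form $f$ they give
\begin{equation}\label{eq:doubling}
\int_{[H]}\theta(g,h;\varphi_a)\,\bigl(f,\theta(\cdot,h;\varphi)\bigr)\,dh
=\sum_b\int_{G_r(\mathbb A)}\langle g\varphi_a,g'\varphi_b\rangle f_b(g')\,dg' ,
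\end{equation}
where $[H]=H(F)\backslash H(\mathbb A)$ has volume one. We evaluate the right side place by place.

At a finite place where $\varphi$ is the lattice function and $f$ is an eigenform, the local integral is the Euler factor of
\[
D(f)=L(s_0,f)\prod_{i=\mu-2r+1}^{\mu}L_F(i,\eta^i)^{-1};
\]
see \cite{Sh} and \cite[Theorem 4.8]{T1}. These factors are non-zero and their product converges absolutely.

At infinity, the components of $\varphi$ span the lowest $K$-type of a holomorphic discrete series. By Schur orthogonality the local integral is $\|\varphi_\infty\|^2$ divided by the formal degree. As $P$ is harmonic, $\|\varphi_\infty\|^2$ equals $\pi^{-|\rho|}\langle P,P\rangle$ up to a power of $2$. The formal degree is a rational constant times $\pi^{-dr^2}$ times the product of the differences of the Harish-Chandra parameters.

For (1), we may assume that $f$ is an eigenform away from $\ell$. In the model of Lemma~\ref{lem:howe}, take for $\phi$ the characteristic function of $(I_{2r}\ 0)+\ell^t\mathrm M_{2r,\mu}(\Z_\ell)$ with $t$ large. Then $\langle g\phi,\phi\rangle$ is a multiple of the characteristic function of a small open subgroup. Hence the right side of \eqref{eq:doubling} is a non-zero multiple of $f$.

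For (2), sum \eqref{eq:doubling} over an orthonormal basis of $\cP$ and multiply by the mass $\sum_L1/\#\Gamma_L$. The left side becomes $\theta\theta^*f$. The lattices are maximal, and by \cite{GHY} the mass is $\prod_{i=1}^\mu|L_F(1-i,\eta^i)|$ up to a power of $2$. The differences of the Harish-Chandra parameters, and the factors in Weyl's formula for $\dim\cP$, are non-zero integers of size $O(w)$. So up to a unit at all $p\ge Cw$,
\[
c_f=\pi^{dr^2-|\rho|}D(f)\prod_{i=1}^\mu L_F(1-i,\eta^i).
\]
By the functional equation, $L_F(i,\eta^i)$ is such a unit times $\pi^{di}L_F(1-i,\eta^i)$ for $i\le\mu$. This gives the formula.
\end{proof}

\section{Automorphic bundles modulo $p$}

\subsection{Compactifications}
Let $U\subset\fK$ be the principal congruence subgroup of level $\ell^2$. Let $Y$ be a smooth projective toroidal compactification of the Hermitian modular variety of level $U$, with simple normal crossing boundary $D$. Put $\delta=\dim Y$.

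We use the following facts from \cite{FC,Lan}. The variety $Y$ is a union of components of compactified PEL moduli spaces, and has a smooth model over a ring of $S$-integers. It carries a semi-abelian scheme $\cG$ with $\cO_K$-action, whose Hodge bundle is $\E=\bigoplus_\sigma\E_\sigma$ with $\E_\sigma$ of rank $r$. The bundle $\lambda=\det\E$ is nef, and $K_Y(D)\simeq\lambda^r$. Put
\[
\omega=\lambda^{e/2},\qquad
\cV_\bn=\bigotimes_\sigma\bigotimes_{i=1}^r\Sym^{n_{\sigma,i}}\E_\sigma,\qquad |\bn|=\sum n_{\sigma,i}.
\]
Theta series of rank $em$ with values in the corresponding product of symmetric powers are sections of $\cV_\bn\otimes\omega^m$. Cusp forms are the sections vanishing on $D$. For large $p$, the $q$-expansion principle identifies the sections over $\cO$ with the forms having Fourier coefficients in $\cO$.

We fix a very ample bundle
\[
\cL=\omega^a(-\Delta),
\]
where $\Delta\ge D$ is supported on $D$. The same facts hold for any other fixed compactification $(Y',D')$ of this kind, of level $U'\subset U$ at $\ell$. We often omit the sign $\otimes$.

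\subsection{A vanishing theorem}
The Hodge bundle need not be nef in characteristic $p$, but it is nearly so. The next argument is of the kind used in \cite{Yu}.

\begin{lemma}\label{lem:slope}
Let $\cG$ be a semi-abelian scheme over a smooth projective curve over $\F$. Every line subbundle $\mathfrak h\subset\Lie\cG$ satisfies $(p-1)\deg\mathfrak h\le\deg\lambda_\cG$.
\end{lemma}

\begin{proof}
The degree of $\lambda$ is non-negative for every semi-abelian scheme \cite[V.2]{FC}. So we may assume that $\deg\mathfrak h$ is maximal and positive. The $p$-th power map $\mathfrak h^{\otimes p}\to\Lie\cG$ is then zero by maximality. Hence $\mathfrak h$ is the Lie algebra of a finite flat subgroup of height one. Let $\cG'$ be the quotient. The exact sequence
\[
0\to\mathfrak h\to\Lie\cG\to\Lie\cG'\to\mathfrak h^{\otimes p}\to0
\]
gives $0\le\deg\lambda_{\cG'}=\deg\lambda_\cG-(p-1)\deg\mathfrak h$.
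\end{proof}

From now until the end of Section 5, we consider only multi-indices with
\begin{equation}\label{eq:small}
|\bn|+2dr^2<p .
\end{equation}
We put $\kappa=2r+2$. The following is a variant of the theorems of Lan--Suh \cite{LS} and Alexandre \cite{Al}.

\begin{proposition}\label{prop:vanishing}
Let $p$ be large, let $m\ge\kappa$, and let $\cN$ be a nef line bundle on $Y'_\F$. Then
\[
H^i\bigl(Y'_\F,\cV_\bn\,\omega^m(-D')\,\cN\bigr)=0\qquad(i>0).
\]
\end{proposition}

\begin{proof}
We use the following theorem \cite[Corollary 3.8]{Ha}. Suppose that a smooth projective variety $T$ of dimension less than $p$ lifts to $W_2(\F)$ together with a simple normal crossing divisor. If $B$ is an ample $\Q$-divisor whose fractional part is supported on that divisor, then $H^i(T,K_T+\lceil B\rceil)=0$ for $i>0$.

Let $T\to Y'_\F$ be the fibre product of $r$ copies of each $\mathbb P(\E_\sigma)$. Then $K_T=\cO_T(-r,\dots,-r)\,\lambda^{2r}(-D')$. The group in question is the $i$-th cohomology of
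\[
K_T\otimes\bigl(\cO_T(\bn+r)\,\lambda\bigr)\otimes\lambda^{t}\cN,\qquad t=em/2-2r-1\ge1 .
\]
The middle factor is relatively ample, and it is nef by Lemma~\ref{lem:slope} and \eqref{eq:small}. On $Y'_\F$, the class $\lambda^t\cN(-\varepsilon\Delta')$ is ample for small $\varepsilon>0$. The sum of these two classes is ample on $T$, so the theorem applies.
\end{proof}

\begin{corollary}\label{cor:koszul}
Suppose that $\cN$ is generated by a space $W$ of sections. For $m\ge\kappa$ and $j\ge\delta$,
\[
H^0\bigl(Y'_\F,\cV_\bn\,\omega^m(-D')\,\cN^{j+1}\bigr)=W\cdot H^0\bigl(Y'_\F,\cV_\bn\,\omega^m(-D')\,\cN^{j}\bigr).
\]
\end{corollary}

\begin{proof}
The Koszul complex of $W$ is exact. The obstructions lie in sums of copies of $H^i(\cV_\bn\,\omega^m(-D')\,\cN^{j-i})$ with $1\le i\le\delta$, and these vanish.
\end{proof}

\begin{lemma}\label{lem:diagonal}
There is a constant $c$, depending only on $(Y,\cL)$, with the following property. Let $\cF_1$ be locally free and $\cF_2$ coherent on $Y_\F$. If $\cF_1\cL^{-j}$ and $\cF_2\cL^{-j}$ have no higher cohomology for $0\le j\le c$, then $H^0(\cF_1)\otimes H^0(\cF_2)\to H^0(\cF_1\otimes\cF_2)$ is surjective.
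\end{lemma}

\begin{proof}
On the integral model of $Y\times Y$, resolve the structure sheaf of the diagonal by sums of bundles $\cL^{-a_i}\boxtimes\cL^{-a_i}$ with $a_i\ge0$, starting from $\cO_{Y\times Y}$. Put $c=\max_{i\le2\delta}a_i$. All the sheaves are flat over the second factor. So the resolution stays exact over $\F$, and after tensoring with $\cF_1\boxtimes\cF_2$. By the K\"unneth formula its $i$-th term has no $H^i$ for $1\le i\le2\delta$.
\end{proof}

\subsection{Hecke correspondences at the boundary}
Let $g\in G_r(F_\ell)$ and $U'\subset gUg^{-1}$. If the cone decomposition of $Y'$ is fine enough, right translation by $g$ extends to a map $q_g:Y'\to Y$. An $\ell$-power quasi-isogeny identifies $q_g^*\E_\sigma$ with $\E_\sigma$.

\begin{lemma}\label{lem:boundary}
For every $M>0$ there is a finite set $\Sigma\subset G_r(F_\ell)$, containing $1$, with the following property. If all $q_g$ with $g\in\Sigma$ are defined on $Y'$, then for each component $v$ of $D'$,
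\[
M\cdot\min_{g\in\Sigma}\operatorname{ord}_v(q_g^*D)\le\operatorname{ord}_v(q_1^*D).
\]
\end{lemma}

\begin{proof}
We work over $\CC$. Consider a holomorphic disc in $Y$ that meets $D$ only at its centre. The abelian scheme over the punctured disc has a homology lattice $\Lambda\subset K^{2r}$ and monodromy $1+N$ with $N^2=0$. Its monodromy pairing $b(x)=\langle x,Nx\rangle$ is non-zero and positive semi-definite, with radical $\ker N=(\operatorname{im}N)^\perp$. Let $t(b,\Lambda)$ be the minimum of $\sum b(x_i)$ over the $\Z$-bases $(x_i)$ of $\Lambda$.

In a toric chart, $b=\sum a_jb_j$, where the $b_j$ generate a smooth cone, and the order of $D$ on the disc is $\sum a_j$. The function $t$ is concave and homogeneous in $b$, and there are finitely many cones up to equivalence. Hence the ratio of $t(b,\Lambda)$ to the order of $D$ lies between two positive constants.

Now take a disc in $Y'$ transversal to $v$ at a general point. Its images under the maps $q_g$ have the same $N$ and different lattices $\Lambda_g$. Choose a maximal isotropic $K$-subspace containing $\operatorname{im}N$. It lies in $\ker N$. Write $\Lambda_1\otimes\Z_\ell=X\oplus X^*$ with both summands isotropic and $\cO_K$-stable, and with $X$ in that subspace.

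For $n\geq1$, let $\Sigma$ contain $1$ and representatives of $\fK_\ell\operatorname{diag}(\ell^nI_r,\ell^{-n}I_r)\fK_\ell/\fK_\ell$. Then $\Lambda_g\otimes\Z_\ell=\ell^nX\oplus\ell^{-n}X^*$ for some $g\in\Sigma$. Modulo $\ker N$ we have $\Lambda_g=\ell^{-n}\Lambda_1$, so $t(b,\Lambda_g)=\ell^{-2n}t(b,\Lambda_1)$. It suffices to take $n$ large.
\end{proof}

\section{Taylor coefficients of theta functions}

Put $\cB=\cG\otimes_{\cO_K}L_0$. Over $Y\setminus D$ this is a principally polarized abelian scheme, whose Riemann theta function is the Jacobi theta series of $L_0$. Let $\vartheta_\alpha(Z,z)$ be the theta functions with characteristics $\alpha$ of denominator $\ell$. They correspond to a basis $(\phi_\alpha)$ of the space of functions on $\ell^{-1}L_0^r/\ell L_0^r$. This space is stable under $\fK_\ell$ and fixed by $U$. By the classical theory \cite{Mu}, the map
\[
z\longmapsto\bigl(\vartheta_\alpha(Z,\ell z)\bigr)_\alpha
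\]
is an algebraic closed immersion of this abelian scheme into a projective space over $(Y\setminus D)_\CC$.

\begin{lemma}\label{lem:bpf}
For large $p$, the series $\theta(L_0,\phi_\alpha,1)$ generate $\omega$ on $Y_\F$.
\end{lemma}

\begin{proof}
It is enough to prove this over $\CC$. In the interior these series are the homogeneous coordinates of the origin. By the Iwasawa decomposition, their restrictions to a stratum of the minimal compactification span the analogous theta series of lower degree. These again have no common zero.
\end{proof}

Fix $\sigma$ and a non-zero algebraic vector $u$ in the $\sigma$-component of $L_0\otimes\CC$. Then $\xi\mapsto\xi\otimes u$ embeds $\E_\sigma^\vee$ in $\Lie\cB$. The $j$-th derivative of $\vartheta_\alpha$ at $z=0$ in the direction $\xi\otimes u$ is a theta series of $L_0$ whose polynomial is the $j$-th power of a linear form. This form involves only one of each pair of conjugate coordinates, so its powers are pluriharmonic. We obtain theta series
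\[
t_{\alpha,j}\in H^0(Y,\Sym^j\E_\sigma\otimes\omega)=H^0\bigl(\mathbb P(\E_\sigma),\cO(j)\otimes\omega\bigr),
\]
which are integral for all $j$ when $p$ is large.

\begin{proposition}\label{prop:gap}
There are constants $B$ and $N_0$ with the following property. If $p$ is large, $\nu\ge1$ and $B\nu<p$, then the ideal sheaf on $\mathbb P(\E_\sigma)_\F$ generated by the $t_{\alpha,j}$ with $\nu\le j<B\nu$ contains $\cO(-N_0D)$.
\end{proposition}

\begin{proof}
\emph{Step 1: identities independent of $\nu$.}
Cover $\mathbb P(\E_\sigma)_\CC$ by finitely many irreducible affine open sets $\Spec R$. We require that $\omega$ and $\cO(1)$ are trivial on each, that $D$ has an equation $x$, and that the zero section of $\cB$ has an affine neighbourhood $\Spec R[y_1,\dots,y_M]/(F_b)_b$.

The trivialization of $\cO(1)$ gives a nowhere vanishing invariant vector field $\partial$ on $\cB$. Choose an invariant form $\beta=\sum H_i(y)\,dy_i$ with $\beta(\partial)=1$. In $R[[s]]$ put
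\[
y_i(s)=\sum_j(\partial^jy_i)(0)\frac{s^j}{j!},\qquad
\vartheta_\alpha(s)=\sum_jt_{\alpha,j}\frac{(\ell s)^j}{j!}.
\]
These are the affine and homogeneous coordinates of $\exp(s\partial)$. In particular,
\begin{equation}\label{eq:ode}
F_b(y(s))=0,\qquad\sum_iH_i(y(s))\,y_i'(s)=1 .
\end{equation}

The theta functions give a closed immersion over $R[1/x]$. So for each point of $\Spec R[1/x]$ there are homogeneous polynomials $Q,P_1,\dots,P_M$ over $R$, of equal degree, such that $Q(\vartheta(0))$ does not vanish at that point and
\begin{equation}\label{eq:pade}
Q(\vartheta(s))\,y_i(s)=P_i(\vartheta(s)).
\end{equation}
Choose finitely many such systems, so that the elements $Q(\vartheta(0))$ generate an ideal containing some $x^{N_0}$. Let $h\geq1$ bound the degrees of all $F_b,H_i,P_i,Q$, and put $B=h(h+3)+2$.

These data are defined over a finitely generated subring of $\CC$. For large $p$ we specialize that ring to $\F$, compatibly with the model of $Y$. The coefficients of $s^j$ with $j<p$ are $p$-integral. Hence the identities remain valid over $\F$ modulo $s^{B\nu}$, except that the second identity of \eqref{eq:ode} is used modulo $s^{B\nu-1}$. From now on $R$ denotes the specialized ring. Put $n=h\nu$.

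\emph{Step 2: the exponential has no good rational approximation.}
Let $\Pi$ be the $R$-linear map that sends a polynomial $q(s)$ of degree at most $n$ to the coefficients of $s^j$ in all the products $q(s)y_i(s)$, for $n<j<B\nu$. We claim that $\Pi$ is injective on every geometric fibre.

Suppose that $q\ne0$ lies in the kernel. Then $qy_i\equiv p_i\pmod{s^{B\nu}}$ with $\deg p_i\le n$. The rational functions $\gamma_i=p_i/q$ agree with $y_i$ modulo $s^{B\nu-n}$. The expressions
\[
q^hF_b(\gamma),\qquad q^{h+2}\Bigl(\sum_iH_i(\gamma)\gamma_i'-1\Bigr)
\]
are polynomials of degree at most $(h+2)n$. By \eqref{eq:ode} they vanish to order at least $B\nu-n-1>(h+2)n$, so they are zero.

Thus $\gamma$ is a rational map from $\mathbb P^1$ to a semi-abelian variety, with $\gamma^*\beta=ds$. Its image lies in a translate of the maximal torus. So $\gamma^*\beta$ is a combination of logarithmic differentials and has only simple poles. But $ds$ has a double pole at infinity. This proves the claim.

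\emph{Step 3: conclusion.}
By Step 2, $\Pi$ is a split injection of free modules, so it stays injective over every quotient of $R$. Let $I\subset R$ be the ideal generated by the $t_{\alpha,j}$ with $\nu\le j<B\nu$. Modulo $(I,s^{B\nu})$, each $\vartheta_\alpha(s)$ is a polynomial $\vartheta_\alpha^\flat(s)$ of degree less than $\nu$. By \eqref{eq:pade}, $Q(\vartheta^\flat(s))$ lies in the kernel of $\Pi$ over $R/I$. It is therefore zero, and so $Q(\vartheta(0))\in I$. This holds for each of the chosen $Q$, whence $x^{N_0}\in I$.
\end{proof}

\section{The integral basis problem}

\begin{theorem}\label{thm:basis}
There is a constant $C=C(K,r)$ such that
\[
S_r(\rho,\mu)(\cO)\subset\theta\bigl(\cA(\cO)\bigr)
\]
whenever $e\mid\mu$, $\mu\ge C\log(|\rho|+2)$ and $p\ge|\rho|+C$.
\end{theorem}

We first set up an induction in characteristic $p$.

\begin{definition}
A section of $\cV_\bn\,\omega^m$ on $Y'_\F$ is a \emph{theta section} if it is the reduction of a cusp form that is an $\cO$-linear combination of integral theta series of rank $em$ and level $U'$. We write $\mathrm T(m,\bn)$ for the assertion that every section of $\cV_\bn\,\omega^m(-D)$ on $Y_\F$ is a theta section.
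\end{definition}

Theta sections form a vector space. They are stable under the maps $q_g^*$ and under multiplication by integral theta series. If $U'$ is normal in $U$ of index prime to $p$ and $q_1^*s$ is a theta section, then so is $s$, by averaging over $U/U'$.

\begin{lemma}\label{lem:start}
\begin{enumerate}
\item Fix $Y'$, $\bn$ and $m\ge\kappa$. For all but finitely many $p$, every section of $\cV_\bn\,\omega^m(-D')$ on $Y'_\F$ is a theta section.
\item If $p$ is large and $m\ge\kappa+\delta$, then $\mathrm T(m,\bn)$ implies $\mathrm T(m+1,\bn)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use Proposition~\ref{prop:rallis}(1) to express a basis of algebraic cusp forms through theta series with algebraic $\phi$ and $P$. For almost all $p$ these expressions are integral, and the basis reduces to a basis over $\F$. Part (2) follows from Lemma~\ref{lem:bpf} and Corollary~\ref{cor:koszul} with $\cN=\omega$.
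\end{proof}

Take $B$ and $N_0$ that work for all $\sigma$. Put $\delta'=\dim\mathbb P(\E_\sigma)$ and $n_0=(\delta'+1)B$. Fix a constant
\[
N\ge\max\{c,\ \delta+(\delta'+1)N_0\}
\]
such that $\cM=\cL^{N+c}(-D)$ is globally generated. Write $\cM=\omega^b(-\Delta_1)$, where $b=a(N+c)$.

\begin{lemma}[Raising the degree]\label{lem:raise}
Let $p$ be large and $m\ge aN+\kappa+\delta'$. Suppose that an entry $n=n_{\sigma,i}$ of $\bn$ is at least $n_0$, and put $\nu=\lfloor n/n_0\rfloor$. Let $\bn(j)$ be obtained by lowering this entry by $j$. If $\mathrm T(m,\bn(j))$ holds for $\nu\le j<B\nu$, then every section of
\[
\cV_\bn\,\omega^{m+1-aN}(-D)\,\cL^N\subset\cV_\bn\,\omega^{m+1}
\]
on $Y_\F$ is a theta section.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:koszul} with $\cN=\cL$, such a section is a sum of products $\Phi_0\cdots\Phi_{\delta'}s$. Here
\[
\Phi_i\in H^0(\cL^{N_0}),\qquad s\in H^0\bigl(\cV_\bn\,\omega^{m'}(-D)\bigr),\qquad m'=m+1-a(\delta'+1)N_0 .
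\]
We regard the $\Phi_i$ as sections of $\omega^{aN_0}$. By Proposition~\ref{prop:gap}, they lie locally in the ideal generated by the $t_{\alpha,j}$ with $\nu\le j<B\nu$.

Let $\mathcal K_\bullet$ be the Koszul complex of these $t_{\alpha,j}$ on $\mathbb P(\E_\sigma)_\F$. Denote its cycles by $\mathcal Z_i$ and its boundaries by $\mathcal I_i$, with $\mathcal Z_0=\mathcal K_0$. The ideal kills the Koszul homology, so each $\Phi$ maps $\mathcal Z_i$ into $\mathcal I_i$.

Write $\cV_\bn=\Sym^n\E_\sigma\otimes\cV'$, and twist everything by $\cO(n)\,\cV'\,\omega^t(-D)$ with varying $t\ge m'$. For $i\le\delta'+1$, the twisted $\mathcal K_i$ is a sum of bundles $\cO(n')\,\cV'\,\omega^{t-i}(-D)$ with $0\le n'\le n$ and $t-i\ge\kappa$. It has no higher cohomology, by Proposition~\ref{prop:vanishing}. Hence
\[
H^i(\mathcal I_i)\hookrightarrow H^{i+1}(\mathcal Z_{i+1})\qquad(1\le i\le\delta').
\]
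Since $H^{\delta'+1}$ vanishes, descending induction shows that any product of $\delta'+1-i$ of the $\Phi$'s kills $H^i(\mathcal Z_i)$ for $i\ge1$.

Now $\Phi_0s\in H^0(\mathcal I_0)$, and its image in $H^1(\mathcal Z_1)$ is killed by $\Phi_1\cdots\Phi_{\delta'}$. Therefore
\[
\Phi_0\cdots\Phi_{\delta'}s=\sum_{\alpha,j}t_{\alpha,j}\,s_{\alpha,j},\qquad
s_{\alpha,j}\in H^0\bigl(\cV_{\bn(j)}\,\omega^m(-D)\bigr).
\]
Each $s_{\alpha,j}$ is a theta section by hypothesis.
\end{proof}

\begin{lemma}[Removing the extra vanishing]\label{lem:remove}
Let $p$ be large and $m\ge\kappa+\delta b$. If every section of $\cV_\bn\,\omega^m(-D)\,\cL^N$ on $Y_\F$ is a theta section, then $\mathrm T(m+\kappa+b,\bn)$ holds.
\end{lemma}

\begin{proof}
Choose $M_1$ with $\Delta_1\le M_1D$, and apply Lemma~\ref{lem:boundary} with $M=(\delta+2)M_1$. Choose $U'$ normal in $U$, and choose $Y'$ so that the $q_g$ with $g\in\Sigma$ are defined and the monomial ideal $\sum_g\cO(-q_g^*\Delta_1)$ is invertible. Write this ideal as $\cO(-E)$. Then $E\ge D'$ and $q_1^*D\ge(\delta+2)E$, so
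\begin{equation}\label{eq:order}
q_1^*D\ge D'+(\delta+1)E .
\end{equation}
None of these choices depends on $\bn$, $m$ or $p$.

\emph{Sections that vanish deeply on one sheet.}
For $g\in\Sigma$ put
\[
\cF_1=\cV_\bn\,\omega^m(-D)\,\cL^N,\qquad\cF_2=q_{g*}\bigl(\omega^\kappa(-D')\bigr)\,\cL^c .
\]
Over $\CC$, the sheaves $\cF_2\cL^{-j}$ with $0\le j\le c$ have no higher cohomology, by the Grauert--Riemenschneider and Kawamata--Viehweg theorems. They are finitely many fixed sheaves, so the same holds over $\F$ for large $p$. The sheaves $\cF_1\cL^{-j}$ are covered by Proposition~\ref{prop:vanishing}.

The sections of $\cF_2$ are scalar cusp forms of fixed weight and level $U'$. They are theta sections by Lemma~\ref{lem:start}(1). By Lemma~\ref{lem:diagonal} and the hypothesis,
\begin{equation}\label{eq:sheet}
H^0\bigl(Y'_\F,\cV_\bn\,\omega^{m+\kappa}(-D')\,q_g^*\cM\bigr)=H^0(Y_\F,\cF_1\otimes\cF_2)
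\end{equation}
consists of theta sections.

\emph{All cusp sections.}
The bundle $\cN=\omega^b(-E)$ is generated by $W=\sum_gq_g^*H^0(\cM)$. Let $s$ be a section of $\cV_\bn\,\omega^{m+\kappa+b}(-D)$. By \eqref{eq:order}, $q_1^*s$ is a section of
\[
\cV_\bn\,\omega^{m+\kappa-\delta b}(-D')\,\cN^{\delta+1}.
\]
By Corollary~\ref{cor:koszul} it lies in $W\cdot H^0(\cV_\bn\,\omega^{m+\kappa}(-D'))$, hence in the sum of the spaces \eqref{eq:sheet}. So $q_1^*s$ is a theta section, and therefore so is $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Put
\[
m_0=aN+\kappa+\delta'+\delta b,\qquad c_0=1+\kappa+ac,\qquad\varepsilon=1/(2n_0).
\]
Let $t(n)$ be the least $t\ge0$ with $(1-\varepsilon)^tn<n_0$, and put $t(\bn)=\sum t(n_{\sigma,i})$. We claim that for large $p$,
\[
\mathrm T(m,\bn)\quad\text{holds for all }m\ge m_0+c_0\,t(\bn).
\]

There are finitely many $\bn$ with $t(\bn)=0$, and for them the claim follows from Lemma~\ref{lem:start}. Otherwise some entry $n$ is at least $n_0$. In Lemma~\ref{lem:raise} we have $\nu\ge\varepsilon n$, so $t(\bn(j))<t(\bn)$ for $j\ge\nu$. By induction, $\mathrm T(m-c_0,\bn(j))$ holds. Apply Lemma~\ref{lem:raise} with $m-c_0$, and then Lemma~\ref{lem:remove} with $m-c_0+1-aN$. The result is $\mathrm T(m,\bn)$. This proves the claim. Note that $t(\bn)=O(\log(|\bn|+2))$.

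By Nakayama's lemma, every cusp form over $\cO$ of level $U$ and weight $\cV_\bn\,\omega^m$ is then an $\cO$-linear combination of integral theta series. Take $n_{\sigma,i}=k_{\sigma,i}$. Since $p>|\rho|$, the module $V_\rho(\cO)$ is an equivariant direct summand of the corresponding product of symmetric powers. We project to it and average over $\fK/U$. By Lemma~\ref{lem:howe}, every element of $S_r(\rho,\mu)(\cO)$ is an $\cO$-linear combination of integral series $\theta(L,P)$. Finally, $\theta(L,P)=\theta(\ba)$, where $\ba\in\cA(\cO)$ is supported on the class of $L$ and $P_L=\sum_{\gamma\in\Gamma_L}\gamma P$.
\end{proof}

\section{Main theorem}

For $n\ge r$, the space $\cP$ is canonically isomorphic to its analogue in degree $n$ \cite{KV}. We thus have maps $\theta^{(n)}:\cA\to M_n(\rho,\mu)$ with $\theta^{(r)}=\theta$, and the Siegel operator takes $\theta^{(n)}$ to $\theta^{(n-1)}$.

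Let $\fq$ be a prime of $K$ that is split over $F$, with norm $q$. For an eigenform on $G_n$ or $H$, let $Q_\fq=\prod_j(1-\alpha_jX)$, where the $\alpha_j$ are the unitarily normalized Satake parameters at $\fq$. If $\ba$ is an eigenform and $\theta^{(n)}\ba\ne0$, then $\theta^{(n)}\ba$ is an eigenform, and the unramified theta correspondence \cite{Mi} gives
\begin{equation}\label{eq:eichler}
\frac{Q_\fq(\theta^{(n)}\ba)}{\prod_{i=1}^n(1-q^{\frac{\mu+1}2-i}X)(1-q^{i-\frac{\mu+1}2}X)}
=\frac{Q_\fq(\ba)}{\prod_{i=1}^\mu(1-q^{\frac{\mu+1}2-i}X)} .
\end{equation}

Let $f\in S_r(\rho,\mu)(\cO)$ be a Hecke eigenform that is non-zero modulo $\fm$. By Proposition~\ref{prop:rallis}, $\ba_f=c_f^{-1}\theta^*f$ is an eigenform with $\theta\ba_f=f$. We put $[f]_\mu^n=\theta^{(n)}\ba_f$. The iterated Siegel operator takes this form to $f$, and
\[
Q_\fq([f]^n_\mu)=Q_\fq(f)\prod_{i=r+1}^n(1-q^{\frac{\mu+1}2-i}X)(1-q^{i-\frac{\mu+1}2}X).
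\]
This is the Hecke polynomial of the Klingen--Eisenstein series of \cite{T1} whenever that series converges.

\begin{definition}
Two eigenforms of degree $n$ are \emph{congruent modulo $x\in\fm$} if their polynomials $Q_\fq$ are congruent modulo $x$ for all split $\fq\nmid p$. We define a period $\Omega_f$, up to $\cO^\times$, and the algebraic part of the $L$-value by
\[
\bigl(f,\,S_r(\rho,\mu)(\overline\cO)\bigr)=\Omega_f\,\cO,\qquad
\LL(f,\mu)=\frac{L(s_0,f)}{\pi^A\,\Omega_f}.
\]
\end{definition}

\begin{remark}
Suppose that the Fourier coefficients of $f$ are algebraic and integral at all primes above $p$, as in \cite{T1}. Then $(f,f)/\Omega_f\in\cO$ is the congruence number of $f$. So if $\fm$ divides $L(s_0,f)/\pi^A(f,f)$, it also divides $\LL(f,\mu)$.
\end{remark}

\begin{theorem}\label{thm:main}
There is a constant $C=C(K,r)$ such that the following holds when $e\mid\mu$ and \eqref{eq:range} is satisfied. Assume that $\LL(f,\mu)Z_\mu\in\fm$; this is the case if $\LL(f,\mu)\in\fm$. Then there are an integer $n$ with $r<n\le\mu$ and an eigenform $\cF\in S_n(\rho,\mu)$ such that
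\[
\cF\equiv[f]^n_\mu\pmod\fm .
\]
More precisely, there are eigenforms $\cF_j\in S_{n_j}(\rho,\mu)$ with $r<n_j\le\mu$, and elements $x_j\in\fm$, such that
\[
\cF_j\equiv[f]_\mu^{n_j}\pmod{x_j},\qquad\prod_jx_j\in\LL(f,\mu)Z_\mu\,\cO .
\]
The systems $\bigl(Q_\fq(\cF_j)/Q_\fq([f]_\mu^{n_j})\bigr)_\fq$ are pairwise distinct.
\end{theorem}

The cusp forms will come from the kernel of $\theta$.

\begin{lemma}\label{lem:tower}
Let $\ba\in\ker\theta$ be non-zero. Then $\theta^{(n)}\ba$ is a non-zero cusp form for some $n$ with $r<n\le\mu$.
\end{lemma}

\begin{proof}
Choose $L$ with $P_L\ne0$, and choose $x\in L^{\mu+1}$ generating $L$. An isometric embedding between unimodular lattices of the same rank is an isomorphism. Hence the Fourier coefficient of $\theta^{(\mu+1)}\ba$ at $(x,x)$ is $P_L(x)$. This is non-zero, because $P_L$ is equivariant and $x$ has a dense orbit under $\prod_\sigma\GL_{\mu+1}$.

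Let $n$ be minimal with $\theta^{(n)}\ba\ne0$. This form is killed by the Siegel operator at every cusp, so it is cuspidal. It has a non-singular Fourier coefficient, so $n\le\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathbb T\subset\operatorname{End}\cA(\cO)$ be the $\cO$-algebra generated by the Hecke operators at split places not above $p$. It is finite over $\cO$, acts semisimply on $\cA$, and preserves $\ker\theta$. Let $\chi$ be the character by which it acts on $\ba_f$.

By Theorem~\ref{thm:basis}, applied to $\cO$ and to $\overline\cO$, there are $\ba\in\cA(\cO)$ and $\ba'\in\cA(\overline\cO)$ with
\[
\theta\ba=f,\qquad(f,\theta\ba')=\Omega_f .
\]
Let $T\in\mathbb T$ annihilate $\ker\theta$. Since $\ba-\ba_f\in\ker\theta$, we have $\chi(T)\ba_f=T\ba\in\cA(\cO)$. Pairing with $\ba'$ and using \eqref{eq:pairing}, we obtain $\chi(T)\Omega_f/c_f\in\cO$. By Proposition~\ref{prop:rallis}(2),
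\begin{equation}\label{eq:ideal}
\chi(T)\in\LL(f,\mu)Z_\mu\,\cO .
\end{equation}

Let $\chi_j$ run over the distinct characters of $\mathbb T$ on $\ker\theta$. Choose $T_j\in\mathbb T$ such that $x_j=\chi(T_j)-\chi_j(T_j)$ generates the ideal $(\chi-\chi_j)(\mathbb T)$. Applying \eqref{eq:ideal} to $T=\prod_j(T_j-\chi_j(T_j))$ gives $\prod_jx_j\in\LL(f,\mu)Z_\mu\,\cO$. Discard the indices for which $x_j$ is a unit. At least one index remains.

For each remaining $j$, take an eigenvector $\ba_j\in\ker\theta$ with character $\chi_j$. Let $\cF_j=\theta^{(n_j)}\ba_j$ be the cusp form given by Lemma~\ref{lem:tower}. Formula \eqref{eq:eichler} turns $Q_\fq(\ba_j)\equiv Q_\fq(\ba_f)\pmod{x_j}$ into the required congruence. It also gives the last assertion.
\end{proof}

\section{Selmer groups}

We keep the hypotheses $e\mid\mu$ and \eqref{eq:range}, and put $s=s_0-1=(\mu-2r-1)/2$.

Let $\Pi$ be an irreducible automorphic representation of $H$ that contributes to $\cA$. We use two known results. First, $\Pi$ has a base change $\boxplus_i\pi_i[d_i]$ to $\GL_\mu$ over $K$. Here the $\pi_i$ are unitary, cuspidal and conjugate self-dual, and $\pi[d]$ denotes the Speh representation. See \cite[Corollary 5.3]{La} for $F\ne\Q$ and \cite[Theorem A.1]{Sn} for $F=\Q$.

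Second, by \cite{CH} applied to twists of the $\pi_i$, there is a semisimple $p$-adic representation $R(\Pi)$ of $\operatorname{Gal}(\overline K/K)$ whose geometric Frobenius eigenvalues at split primes are the $q^s\alpha_j$. It is unramified outside $p$ and the primes ramified in $K/F$. It is crystalline above $p$, with Hodge--Tate weights in an interval of length at most $2w$ that contains $0$.

\begin{lemma}\label{lem:spherical}
Let $v$ be a finite place of $F$, and let $W_v$ be a skew-Hermitian space of even dimension at most $2r$. Consider the vectors in the Weil representation of $\rmu(W_v)\times H_v$ fixed by the stabilizer of $L_v$. If $W_v$ is not split, they are zero. If $W_v$ is split, they are spanned by the $\rmu(W_v)$-translates of the lattice function.
\end{lemma}

\begin{proof}
A hyperbolic basis of $L_v$ gives the model $\mathcal S(W_v^t)$, with $t=\mu/2>\dim W_v$. A fixed vector $\phi$ is invariant under $\GL_t(\cO_{K_v})$, so $\phi(x)$ depends only on the module $\Lambda$ spanned by $x$.

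Let $\Lambda$ be maximal with $\phi(\Lambda)\ne0$, and let $x_1,\dots,x_{t-1}$ generate it. Then $y\mapsto\phi(x_1,\dots,x_{t-1},y)$ is a non-zero multiple of the characteristic function of $\Lambda$. Invariance under the Fourier transform in $y$ shows that $\Lambda$ is a self-dual lattice. Invariance under unipotent elements shows that it is even. The trace form of $W_v$ has trivial discriminant, so it is hyperbolic, and $W_v$ is split.

Even self-dual lattices are maximal, so they form one orbit under $\rmu(W_v)$. Only finitely many occur in the support of $\phi$. Subtracting the corresponding translates of the lattice function leaves a fixed vector with no such lattice in its support. By the previous paragraph it is zero.
\end{proof}

\begin{proposition}\label{prop:pole}
Suppose that $q^{-s}$ is a Satake parameter of $\Pi$ at almost all split primes. Then its base change contains $\mathbf 1[d_1]$ with $d_1$ even and $d_1\ge\mu-2r$. Moreover, $\Pi$ does not occur in the representation generated by $\ker\theta$.
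\end{proposition}

\begin{proof}
By the Jacquet--Shalika bound, the Satake parameters of each $\pi_i$ have absolute value strictly between $q^{-1/2}$ and $q^{1/2}$. So some $d_i$, say $d_1$, is even and at least $\mu-2r$. Since $\mu>4r$, this index is unique and $\pi_1$ is a character. It is trivial at almost all split primes, hence trivial.

The other summands have total degree at most $2r$, so their Euler products converge absolutely at $(d_1+1)/2$. Thus the partial standard $L$-function of $\Pi$ has its rightmost pole there. Such a pole implies that every automorphic realization of $\Pi$ has a non-zero theta lift to $\rmu(W)$, for some skew-Hermitian space $W$ of dimension $\mu-d_1\le2r$. See \cite[Theorem 10.1]{BMM} and \cite[Theorem B.4]{Liu}.

By Lemma~\ref{lem:spherical}, $W$ is split at every finite place. Suppose that it has signature $(n_+,n_-)$ at a real place. By \cite{KV}, at least $\mu-2r$ entries of the highest weight of $\Pi$ equal $\pm(n_+-n_-)/2$ there. At least $\mu-2r$ entries are zero, and $\mu>4r$. Hence $n_+=n_-$, and $W$ is split. By the tower property, $\Pi$ has a non-zero theta lift to $G_r$.

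On the other hand, let $\ba\in\ker\theta$. The theta lift of the representation generated by $\ba$ is generated by $\theta\ba$. This follows from Lemma~\ref{lem:spherical} at the finite places and from \cite{KV} at infinity. So that lift is zero.
\end{proof}

\begin{remark}
The proposition shows that the congruences in Theorem~\ref{thm:main} are never equalities: each $x_j$ is non-zero.
\end{remark}

By \eqref{eq:eichler}, the first assertion of Proposition~\ref{prop:pole} applies to a representation $\Pi_f$ generated by $\ba_f$. Hence
\[
R(\Pi_f)=V_f\oplus\bigoplus_{j=0}^{\mu-2r-1}\overline\Q_p(-j).
\]
Here $V_f$ is the $2r$-dimensional Galois representation of $f$, normalized so that $L(V_f^*(1),0)$ is $L(s_0,f)$, up to finitely many Euler factors.

Consider the finite Galois modules that are unramified outside $p$ and the primes ramified in $K/F$, and are Fontaine--Laffaille above $p$ for the interval of weights fixed above. This category is closed under subquotients and sums. Let $H^1_f(K,M)$ be the group of classes represented by extensions in it. In particular, no condition is imposed at the primes ramified in $K/F$.

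\begin{theorem}\label{thm:selmer}
Assume that $e\mid\mu$, that \eqref{eq:range} holds, and that
\begin{equation}\label{eq:regular}
H^1_f(K,\F_p(-j))=0\qquad(0\le j<\mu-2r).
\end{equation}
If $\LL(f,\mu)\in\fm$, then $H^1_f(K,M)\ne0$ for some irreducible constituent $M$ of the reduction of $V_f$.
\end{theorem}

Condition \eqref{eq:regular} concerns ray class groups of $K(\zeta_p)$ and does not involve $f$.

\begin{proof}
The proof of Theorem~\ref{thm:main} gives an eigenform in $\ker\theta$ that is congruent to $\ba_f$. Let $\Pi$ be an irreducible constituent of the representation that it generates. By the Chebotarev and Brauer--Nesbitt theorems, $R(\Pi)$ and $R(\Pi_f)$ have the same residual constituents.

Let $T$ be a stable lattice in $R(\Pi)$, over a ring of integers with uniformizer $\varpi$. Suppose that the conclusion fails. Then, by \eqref{eq:regular}, $H^1_f$ vanishes on every constituent of $T/\varpi$, and hence on every subquotient of $T/\varpi^n$. So taking invariants is exact on these subquotients.

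The trivial character is a constituent of $T/\varpi$. Therefore $H^0(K,T/\varpi^n)$ has length at least $n$ for every $n$, and $R(\Pi)$ contains the trivial representation. This means that $q^{-s}$ is a Satake parameter of $\Pi$ at almost all split primes, which contradicts Proposition~\ref{prop:pole}.
\end{proof}

\section{Examples}

\noindent\textbf{(1)}
Let $f$ be a scalar-valued eigenform of degree $r$ and even parallel weight $k$, that is, of weight ${\det}^{k/2}$ at each $\sigma$. For $\mu\le k$ we take $\rho={\det}^{(k-\mu)/2}$, so that $w=drk$. After enlarging $C$, the three theorems apply to all $p\ge Ck$ and all multiples $\mu$ of $e$ with $C\log k\le\mu\le k$. In particular, integral theta series of rank $O(\log k)$ span $S_r(\rho,\mu)(\cO)$.

\medskip
\noindent\textbf{(2)}
Let $F=\Q$ and $r=1$, and let $f$ come from an elliptic eigenform of level one and weight $k$. Put $t=(k+\mu)/2-1$. Then $A=2t$, and in classical notation
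\[
\LL(f,\mu)=\frac{L(t,f)\,L(t,f\otimes\eta)}{\pi^{2t}\,\Omega_f}.
\]
For $k=22$ and $\mu=8$, this is the product at $t=14$ in which the prime $41$ is found in \cite[\S7]{T1}. Our theorems treat the same products in large weight, for all $\mu\equiv0\pmod4$ with $C\log k\le\mu\le k$.

\end{document}
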